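\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Mc}{M_{\mathsf{count}}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\gb}{\bar\gamma}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\row}{\mathsf r}
\newcommand{\col}{\mathsf c}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Factorization Bounds for Differentially Private Continual Observation Using Continued Fractions}
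\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The accuracy of the matrix mechanism for private weighted prefix sums is governed by the factorization norms $\gamma_{(p)}$ of a lower-triangular Toeplitz matrix. Henzinger and Upadhyay (SODA 2025) bounded these norms using group algebra. For unweighted sums of $n$ terms, the best upper and lower bounds now known differ by order $(\ln n)^{-1/3}$.

We express the row and column norms of a family of factorizations through Stieltjes continued fractions and optimize over the family. This gives
\begin{enumerate}
\item the asymptotic expansion of the factorization norms of the counting matrix to every order in $1/\ln n$, uniformly in $p\in[2,\infty]$, and a factorization that attains it. For example, with $\Lambda=\ln(16n/\pi)+\gE$ and $\gE$ Euler's constant,
\[
\gamma_2(\Mc)=\frac{\Lambda}{\pi}+\frac{\pi}{8\Lambda}+\frac{7\zeta(3)}{4\pi\Lambda^2}+O(\Lambda^{-3});
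\]
\item the same expansion for a large class of weight functions, including momentum. The weight function only scales the answer and shifts $\Lambda$ by an explicit constant;
\item the optimal value, $\frac1\pi\ln(16\,n\ln n)+o(1)$, of the $\gamma_2$ objective for counting when the stream length is unknown. In particular, the bounds for known length cannot be matched, which answers a question of Henzinger and Upadhyay.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
In the \emph{weighted continual sums problem}, numbers $x_1,x_2,\dots$ arrive one at a time, and after each arrival a differentially private algorithm must estimate $\sum_{i\le t}f(t-i)x_i$ for a public weight function $f$~\cite{bolot}. The case $f\equiv1$ is \emph{continual counting}~\cite{chan,dwork}. In private learning the $x_i$ are gradients and $f$ describes the optimizer~\cite{denisov,kl}. The most accurate known algorithms factor the $n\times n$ matrix $M_f$, whose entries are $f(i-j)$ for $i\ge j$ and $0$ otherwise, and their error is proportional to a factorization norm $\gamma_{(p)}(M_f)$.

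The main theorem of Henzinger and Upadhyay~\cite{hu} is an explicit factorization showing that
\begin{equation}\label{eq:hu}
n^{-1/p}\gamma_{(p)}(M_f)\le\frac1{2n}\sum_{k=0}^{2n-1}\Big|\sum_{j=0}^{n-1}f(j)e^{\iota\pi jk/n}\Big|.
\end{equation}
For the counting matrix $\Mc$, the right side is $\frac{\ln n}\pi+0.981\ldots+o(1)$. It matches a bound of Mathias~\cite{mathias} and improves on the square root factorization~\cite{bennett,fhu}. Henzinger, Kalinin, and Upadhyay~\cite{hku} lowered the constant to $0.846$. Very recently, Henzinger, Kalinin, Upadhyay, and Upadhyay~\cite{hkuu} showed that the right constant is the one in the nuclear norm lower bound~\cite{mnt,hku}, about $0.7019$. Put
\[
\Lambda_n=\ln(16n/\pi)+\gE,
\]
where $\gE$ is Euler's constant. For $p\in\{2,\infty\}$, and hence for all $p$ in between, they proved
\begin{equation}\label{eq:hkuu}
\frac{\pi}{8\ln n}-O\Big(\frac1{\ln^2n}\Big)\le n^{-1/p}\gamma_{(p)}(\Mc)-\frac{\Lambda_n}\pi\le O\Big(\frac1{(\ln n)^{1/3}}\Big).
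\end{equation}
Three issues remain.
\begin{enumerate}
\item \textbf{The gap.} The two sides of \eqref{eq:hkuu} have different orders, and they do not tell one $p$ from another. Determining these gaps is question (Q2) of~\cite{hkuu}.
\item \textbf{Other weights.} The improvements in~\cite{hku,hkuu} concern $f\equiv1$. They do not say how far \eqref{eq:hu} is from the truth for weighted sums.
\item \textbf{Unknown stream length.} These mechanisms need $n$ in advance, and~\cite{hu} asks whether its bounds can be matched without it. Jacobsen and Fawaz~\cite{jf} gave infinite Toeplitz factorizations with nearly logarithmic error. Andersson, Arkhipov, Jacobsen, Kalinin, and Wurzinger~\cite{aajkw}, and independently Park (see~\cite[Section 2]{aajkw}), reached the leading term $\frac{\ln n}\pi$ by tuning the doubling trick of~\cite{chan}. The excess is $O(\sqrt{\ln n})$ in the simplest version in~\cite{aajkw}, and it decreases if the interval totals are aggregated more accurately. To our knowledge, the optimal excess was not known.
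\end{enumerate}
We resolve the first and the third issue, and the second for a large class of weight functions.

\subsection{Problem Statement.}
Let $M=LR$ be an $n\times n$ matrix. Write $L_i$ for the rows of $L$ and $R_j$ for the columns of $R$. For $p\in[2,\infty]$, let
\[
\cost_p(L,R)=\Big(\frac1n\sum_{i=1}^n\norm{L_i}^p\Big)^{1/p}\max_j\norm{R_j},\qquad
\gb_p(M)=\inf_{LR=M}\cost_p(L,R),
\]
where the first factor is $\max_i\norm{L_i}$ if $p=\infty$. Thus $\gb_p=n^{-1/p}\gamma_{(p)}$ in the notation of~\cite{nt,hu}. In particular, $\gb_\infty=\gamma_2$ and $\gb_2=\gamma_{\mathrm F}/\sqrt n$.

We call $f:\mathbb N\to\mathbb R$ \emph{regular} if
\[
d_f(\omega)=(1-\omega)\sum_{k\ge0}f(k)\omega^k
\]
converges for $|\omega|<1$ and extends to a H\"older continuous function on the closed unit disc. It suffices that $\sum_k|f(k+1)-f(k)|k^\vartheta<\infty$ for some $\vartheta>0$, and then $d_f(1)=\lim_kf(k)$. Neither positivity nor monotonicity is required. If $d_f(1)\neq0$, let
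\[
\kappa_f=\int_0^\pi\Big(\frac{|d_f(e^{\iota\theta})|}{|d_f(1)|}-1\Big)\frac{d\theta}{2\sin(\theta/2)}.
\]

For unknown stream length, an \emph{infinite factorization} consists of vectors $L_i,R_j\in\ell_2$ for $i,j\ge1$, with $\ip{L_i}{R_j}=\mathbf 1[i\ge j]$ and $\sup_j\norm{R_j}<\infty$. Its cost after $n$ steps, $\cost_{p,n}(L,R)$, is defined as above, using the first $n$ rows and the supremum over \emph{all} columns. All columns count because the noise is calibrated before $n$ is known.

\subsection{Main Results.}
Our first theorem replaces \eqref{eq:hu} by an asymptotic equality that is valid to every order.

\begin{theorem}\label{thm:main}
There are polynomials $P_1,P_2,\dots$, beginning with
\[
P_1(\tau)=\frac{\pi^2}8,\qquad P_2(\tau)=\frac{7\zeta(3)}4-\frac{\pi^2}8\,\tau,
\]
with the following property. Let $f$ be regular with $d_f(1)\ne0$, and put $\Lambda=\Lambda_n+\kappa_f$ and $\tau=\Lambda/(\Lambda+p-2)$. For every $K\ge1$, as $n\to\infty$ and uniformly in $p\in[2,\infty]$,
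\begin{equation}\label{eq:main}
\gb_p(M_f)=\frac{|d_f(1)|}\pi\Big(\Lambda+\sum_{k=1}^K\frac{P_k(\tau)}{\Lambda^k}\Big)+O_{f,K}(\Lambda^{-K-1}).
\end{equation}
Algorithm~\ref{alg} outputs a factorization $M_f=LR$, with $L$ lower-triangular, whose cost satisfies \eqref{eq:main} for every $K$.
\end{theorem}

We compare this with earlier bounds in two cases.

\textbf{Case 1: $f\equiv1$.} Here $d_f\equiv1$ and $\Lambda=\Lambda_n$. So the lower bound in \eqref{eq:hkuu} has the right leading term. The worst-case and the mean-squared norm separate at the next order:
\[
\gb_\infty(\Mc)-\gb_2(\Mc)=\frac{\pi}{8\Lambda_n^2}+O(\Lambda_n^{-3}).
\]
To this accuracy every fixed finite $p$ behaves like $p=2$. The transition occurs when $p$ is of order $\ln n$.

\textbf{Case 2: Momentum.} Gradient descent with momentum $\beta\in(0,1)$ has, after scaling, $f(k)=1-\beta^{k+1}$~\cite{kl}. Then $d_f(1)=1$ and $\kappa_f=\ln\frac{1-\beta}{1+\beta}$. To every order, the problem is as hard as counting a stream of length $\frac{1-\beta}{1+\beta}n$. For $\beta=0.9$ and large $n$, the bound \eqref{eq:hu} exceeds the true value by more than $1.2$ (Section~\ref{sec:special}).

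\begin{remark}[Scope]
The bound \eqref{eq:hu} holds for every $f$ and $n$, whereas Theorem~\ref{thm:main} is asymptotic for a fixed regular $f$. Algorithm~\ref{alg} solves no semidefinite program, but its parameters are chosen for the proof and are not tuned for practical $n$.
\end{remark}

Our second theorem removes the assumption that $n$ is known. Let
\[
\mathcal E_\infty(n)=\frac{\ln(16\,n\ln n)}\pi,\qquad \mathcal E_p(n)=\mathcal E_\infty(n)-\frac1\pi\quad(2\le p<\infty).
\]

\begin{theorem}\label{thm:unknown}
There is an infinite factorization with lower-triangular factors such that, for every fixed $p\in[2,\infty]$,
\[
\cost_{p,n}(L,R)\le\mathcal E_p(n)+o(1).
\]
Conversely, $\limsup_{n\to\infty}\big(\cost_{p,n}(L',R')-\mathcal E_p(n)\big)\ge0$ for every infinite factorization $(L',R')$ and every $p\in[2,\infty]$.
\end{theorem}

Not knowing $n$ therefore costs an additive $\frac1\pi\ln\ln n+O(1)$, and no infinite factorization matches \eqref{eq:hu} for counting.

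\subsection{Differentially Private Continual Observation.}
Call two streams neighboring if they differ in one position, by at most $1$. Let $C_{\varepsilon,\delta}$ be the standard deviation of the $(\varepsilon,\delta)$-differentially private Gaussian mechanism at unit sensitivity. The matrix mechanism draws $g\sim N(0,C_{\varepsilon,\delta}^2\max_j\norm{R_j}^2\,\mathbb I)$ and releases $L(Rx+g)=M_fx+Lg$. It is $(\varepsilon,\delta)$-differentially private, and if $f(0)\ne0$ this also holds for adaptively chosen streams~\cite[Theorem 2.1]{denisov}. For $p<\infty$ its $\ell_p$-error is exactly
\[
\big(\mathbf E\norm{Lg}_{\ell_p}^p\big)^{1/p}=C_{\varepsilon,\delta}\,\big(\mathbf E|N(0,1)|^p\big)^{1/p}\,n^{1/p}\,\cost_p(L,R).
\]
So Theorems~\ref{thm:main} and~\ref{thm:unknown} give the asymptotically optimal $\ell_p$-error among Gaussian matrix mechanisms.

\section{Preliminaries}
\subsection{Notation.}
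The constant $C$ and all implied constants may depend on $f$ and $K$, and on nothing else unless we say so. Rows and columns of factors may lie in any real Hilbert space. Expressing them in a Gram--Schmidt basis of $L_1,L_2,\dots$ makes $L$ lower-triangular and increases no norm~\cite{denisov}. For the counting matrix it makes $R$ lower-triangular too. The direct sum of two factorizations factors the sum of the two matrices, and squared norms add.

We write $r_j=\norm{L_j}^2$ and $c_j=\norm{R_j}^2$. A sequence indexed by $1\le j\le N$ is identified with the step function on $[0,1]$ that takes its $j$-th value on $I_j=(\frac{j-1}N,\frac jN]$, and $\norm\cdot_q$ is the $L^q[0,1]$ norm. Thus $\cost_p^2=\norm r_{p/2}\norm c_\infty$.

\subsection{Weighted Factorizations.}
We use the usual dual description of factorization norms (see~\cite{lss,nt}). For positive weights $u_j,v_j$, let $D_u,D_v$ be the corresponding diagonal matrices and $X=D_u^{1/2}MD_v^{1/2}$. The nuclear norm of a product is at most the product of the Frobenius norms. So every factorization of $M$, with squared norms $r'_j,c'_j$, satisfies
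\begin{equation}\label{eq:dual0}
\norm X_*^2\le\Big(\sum_ju_jr'_j\Big)\Big(\sum_jv_jc'_j\Big).
\end{equation}
If $u_j=\int_{I_j}\su$ and $v_j=\int_{I_j}\sv$ for positive functions $\su,\sv$, and $q$ is the exponent conjugate to $p/2$, then H\"older's inequality gives
\begin{equation}\label{eq:dual}
\norm X_*^2\le\norm{\su}_q\norm{\sv}_1\,\gb_p(M)^2.
\end{equation}
Let $X=U\Sigma V^\top$ be a singular value decomposition. The \emph{$(u,v)$-factorization} of $M$ is
\[
L=D_u^{-1/2}U\Sigma^{1/2},\qquad R=\Sigma^{1/2}V^\top D_v^{-1/2}.
\]
It satisfies
\begin{equation}\label{eq:trace}
u_jr_j=(XX^\top)^{1/2}[j,j],\quad v_jc_j=(X^\top X)^{1/2}[j,j],\quad\sum_ju_jr_j=\sum_jv_jc_j=\norm X_*.
\end{equation}

\subsection{Toeplitz Matrices.}
Let $\oint$ denote the mean over the unit circle $|\omega|=1$. For a continuous function $b$ on the circle with real Fourier coefficients $\hat b(k)$, vanishing for $k<-N$, let $M[b]$ be the $N\times N$ matrix with entries $\sum_{k\le i-j}\hat b(k)$. Thus $M[1]=\Mc$ and $M[d_f]=M_f$. The next fact uses the continuous form of the group algebra factorization~\cite{bennett,hu}.

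\begin{fact}\label{fact:fourier}
For $N\ge2$, the matrix $M[b]$ has a factorization with $r_j,c_j\le C\norm b_\infty\ln N$.
\end{fact}
\begin{proof}
Let $\phi=b\cdot(1+\omega+\dots+\omega^{2N})$. The entries of $M[b]$ are $\hat\phi(i-j)$, and $\oint|\phi|\le C\norm b_\infty\ln N$. Take $L_i=\omega^{-i}\phi/|\phi|^{1/2}$ and $R_j=\omega^{-j}|\phi|^{1/2}$ in $L^2$ of the circle, viewed as a real Hilbert space.
\end{proof}

Both \cite{hu} and \cite{hkuu} cut their factorization out of one for a larger matrix. We also average over the position of the cut, which turns $L^1$ errors into uniform errors.

\begin{lem}[Averaging]\label{lem:avg}
Let $\mathcal J\subseteq\{1,\dots,N\}$ consist of $n+k-1$ consecutive integers, and let $(L_j,R_j)_{j\in\mathcal J}$ factor a Toeplitz matrix. Suppose that, on $\bigcup_{j\in\mathcal J}I_j$, the functions $r,c$ are within $\epsilon$ in $L^1$ of bounded functions $\row,\col:[0,1]\to[0,\infty)$. Then the vectors $k^{-1/2}(L_j,\dots,L_{j+k-1})$ and $k^{-1/2}(R_j,\dots,R_{j+k-1})$, for the first $n$ indices $j\in\mathcal J$, factor the leading $n\times n$ submatrix with
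\[
\cost_p^2\le\Big(\frac Nn\norm{\row}_{p/2}+\frac{N\epsilon}k\Big)\Big(\norm{\col}_\infty+\frac{N\epsilon}k\Big).
\]
\end{lem}
\begin{proof}
The inner products are unchanged because the matrix is Toeplitz. The new $r_j$ is at most $N\epsilon/k$ plus the mean of $\row$ over $I_j\cup\dots\cup I_{j+k-1}$, and likewise for $c_j$. Each point lies in at most $k$ of these unions, so Jensen's inequality gives the bound.
\end{proof}

\section{Our Techniques}
The construction in~\cite{hkuu} starts from the $(u,v)$-factorization with constant weights, where the singular vectors are known, and rescales its columns. We vary the weights instead. If all $c_j$ are equal and $u_j$ is proportional to $r_j^{p/2-1}$, then \eqref{eq:dual} and \eqref{eq:trace} show that the $(u,v)$-factorization is optimal. For $p=2$, such a condition underlies the numerical method of~\cite{denisov}.

For general weights the singular vectors have no usable formula, but $r_j$ and $c_j$ do: they are integrals of continued fractions. When the weights vary slowly, the continued fractions become Riccati equations, and $n$ enters only through $\Lambda_n$. The optimality conditions then form a fixed point problem that is holomorphic in $1/\Lambda_n$, and its Taylor series gives \eqref{eq:main}. Other weight functions are reached by applying short filters to the rows and columns.

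\subsection{Mapping to continued fractions.}
The recursions below are the classical ones for a string loaded with point masses~\cite{stieltjes,kk}.

\begin{lem}\label{lem:cf}
For $t>0$, put $y_1=tv_1$, $z_N=tu_N$, and
\[
y_{j+1}=tv_{j+1}+\frac{y_j}{1+tu_jy_j},\qquad z_{j-1}=tu_{j-1}+\frac{z_j}{1+tv_jz_j}.
\]
The $(u,v)$-factorization of the $N\times N$ counting matrix satisfies
\[
r_j=\frac2\pi\int_0^\infty\frac{y_j}{1+y_jz_j}\frac{dt}t,\qquad c_j=\frac2\pi\int_0^\infty\frac{z_j}{1+y_jz_j}\frac{dt}t.
\]
\end{lem}
\begin{proof}
The minor of $\Mc$ with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ is $1$ if $j_1\le i_1<j_2\le i_2<\cdots$, and $0$ otherwise. By the Cauchy--Binet formula,
\[
Q:=\det(\mathbb I+t^2XX^\top)=\begin{pmatrix}1&0\end{pmatrix}\prod_{j=1}^N\left[\begin{pmatrix}1&tv_j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\tu_j&1\end{pmatrix}\right]\begin{pmatrix}1\\0\end{pmatrix}.
\]
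Cut the product between the two factors with index $j$. The left part is proportional to $(1,y_j)$ and the right part to $(1,z_j)^\top$. Hence $\partial_{u_j}\ln Q=ty_j/(1+y_jz_j)$. On the other hand, $u_j\partial_{u_j}\ln Q$ is the $(j,j)$ entry of $t^2XX^\top(\mathbb I+t^2XX^\top)^{-1}$. Integrating this matrix against $\frac2\pi t^{-2}dt$ gives $(XX^\top)^{1/2}$, so \eqref{eq:trace} gives the formula for $r_j$. The proof for $c_j$ is the same.
\end{proof}

Each step of these recursions contracts logarithmic distances. If $\psi(y)=a+\theta y/(1+by)$ with $a,b>0$ and $0\le\theta\le1$, then for $y>0$,
\begin{equation}\label{eq:contract}
0\le\frac{d\ln\psi}{d\ln y}\le\frac1{(1+by)(1+a/y)}\le\frac1{(1+\sqrt{ab})^2}.
\end{equation}

\subsection{Slowly varying weights.}
Let $\cW$ be the Banach algebra of absolutely continuous complex functions on $[0,1]$, with norm $\norm g_\cW=\norm g_\infty+\norm{g'}_1$. Our weights are
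\begin{equation}\label{eq:weights}
\su=e^{\sigma+h},\qquad\sv=e^{\sigma-h},\qquad u_j=\int_{I_j}\su,\qquad v_j=\int_{I_j}\sv,
\end{equation}
where $\norm\sigma_\cW,\norm h_\cW<\alpha$ for a small absolute constant $\alpha$. For $t>0$, let $\rho$ and $\tilde\rho$ solve
\begin{equation}\label{eq:riccati}
\rho'=-2te^\sigma\rho-\tfrac12h'(1-\rho^2),\qquad\tilde\rho'=2te^\sigma\tilde\rho+\tfrac12h'(1-\tilde\rho^2),\qquad\rho(0)=\tilde\rho(1)=1.
\end{equation}
Fix a cutoff $T\ge3$ and put $\lambda=\ln T$. Define
\begin{gather*}
F_\pm=\frac{(1\mp\rho)(1\pm\tilde\rho)}{1+\rho\tilde\rho},\qquad A_\pm=-\sigma+\int_0^T(F_\pm-\tanh t)\frac{dt}t,\\
\row_\Lambda=\frac{e^{-h}(\Lambda+A_+)}\pi,\qquad\col_\Lambda=\frac{e^{h}(\Lambda+A_-)}\pi\qquad(\Lambda\in\mathbb R).
\end{gather*}

\begin{lem}\label{lem:holo}
If $\alpha$ is small enough, then $A_\pm$ are holomorphic $\cW$-valued functions of $(\sigma,h)$, and $\norm{A_\pm}_\cW\le C\lambda$. If $h=0$, then $\sigma+\frac12(A_++A_-)$ is constant on $[0,1]$.
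\end{lem}
\begin{proof}
Let $s(x)=\int_0^xe^\sigma$. The equation for $\rho$ is equivalent to
\[
\rho(x)=e^{-2ts(x)}-\frac12\int_0^xe^{-2t(s(x)-s(x'))}h'(x')\big(1-\rho(x')^2\big)\,dx'.
\]
Since $\operatorname{Re}e^\sigma\ge\frac12$, the exponential kernel has modulus at most $e^{-t(x-x')}$. So the right side is a contraction of the ball $\norm\rho_\infty\le2$. Its fixed point is holomorphic in $(\sigma,h)$, first in the uniform norm and then, by \eqref{eq:riccati}, in $\cW$. It satisfies $\rho=e^{-2ts}+O(\alpha)$ and $\norm\rho_1\le C/t$, so \eqref{eq:riccati} gives $\norm\rho_\cW\le C$. Moreover,
\[
\norm{1-\rho}_\infty\le\norm{\rho'}_1\le Ct+\tfrac32\alpha\norm{1-\rho}_\infty,
\]
so $\norm{1-\rho}_\cW\le Ct$. The same holds for $\tilde\rho$, with $s(1)-s$ in place of $s$.

The denominator $1+\rho\tilde\rho=1+e^{-2ts(1)}+O(\alpha)$ is bounded away from zero, because $|\arg s(1)|\le\pi/4$. Hence $\norm{F_\pm}_\cW\le C\min(1,t)$, and integration gives the first claim. For the second, $\frac12(F_++F_-)=\frac{1-\rho\tilde\rho}{1+\rho\tilde\rho}$, and $\rho\tilde\rho=e^{-2ts(1)}$ when $h=0$.
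\end{proof}

\begin{lem}\label{lem:disc}
Let $\sigma,h$ be real and $T\le N^{1/3}$. With the weights \eqref{eq:weights}, the $(u,v)$-factorization of the $N\times N$ counting matrix satisfies $r_j,c_j\le C\ln N$ and
\[
\norm{r-\row_{\Lambda_N}}_1+\norm{c-\col_{\Lambda_N}}_1\le C\,\frac{\ln N}T.
\]
\end{lem}
\begin{proof}
We treat $r$; the argument for $c$ is symmetric. All weights are $\Theta(1/N)$, and the sequences $\ln u_j$ and $\ln v_j$ have total variation $O(1)$. The positive fixed point of $y\mapsto tv_j+y/(1+tu_jy)$ is
\[
y_j^*=\sqrt{v_j/u_j}\,\exp\big(\arsinh(t\sqrt{u_jv_j}/2)\big),
\]
and we put $z_j^*=(u_j/v_j)y_j^*$. By monotonicity, $y_j$ is at most the fixed point for the weights $\min_iu_i$ and $\max_iv_i$. So $y_j,z_j,y_j^*,z_j^*$ all lie in $[t/(CN),\,C(1+t/N)]$. For $y,z$ in this range, $y/(1+yz)$ and its partial derivatives in $\ln y$ and $\ln z$ are bounded by
\begin{equation}\label{eq:box}
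\min(y,1/z)\le C\min(1,N/t).
\end{equation}
Also $y_j\le t\sum_iv_i\le Ct$. Lemma~\ref{lem:cf} now gives $r_j\le C\ln N$.

\emph{The range $t\le T$.} Let $y'=t(\sv-\su y^2)$ with $y(0)=0$, and $-z'=t(\su-\sv z^2)$ with $z(1)=0$. Then $0\le y,z\le C$. Substitution shows that
\[
\rho=\frac{1-e^hy}{1+e^hy},\qquad\tilde\rho=\frac{1-e^{-h}z}{1+e^{-h}z},\qquad\frac{2y}{1+yz}=e^{-h}F_+,\qquad\frac{2z}{1+yz}=e^hF_-.
\]
The flow across $I_j$ and the map $a\mapsto(a+tv_j)/(1+tu_j(a+tv_j))$ both send a bounded $a\ge0$ to $a+tv_j-tu_ja^2+O(t^2/N^2)$. These maps are $1$-Lipschitz on $[0,\infty)$, and applying the first $j-1$ of them to $0$ gives $y_j-tv_j$. Hence $|y_j-y(x)|\le C(t+t^2)/N$ for $x\in I_j$, and likewise for $z$. So this range contributes $e^{-h}\int_0^TF_+\,dt/t+O(T^2/N)$ to $\pi r$.

\emph{The range $t\ge T$.} Let $e_j=|\ln(y_j/y_j^*)|$. Then $e_1\le C\ln N$, and by \eqref{eq:contract},
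\[
e_{j+1}\le\frac{e_j}{1+t/(CN)}+C\Big|\ln\frac{u_{j+1}}{u_j}\Big|+C\Big|\ln\frac{v_{j+1}}{v_j}\Big|.
\]
Summing gives $\frac1N\sum_je_j\le C(\frac1N+\frac1t)\ln N$, and the same holds for $z$. By \eqref{eq:box}, replacing $y_j,z_j$ with $y_j^*,z_j^*$ changes the contribution of this range by at most $C\ln N\int_T^\infty t^{-2}dt$ in $L^1$. After the replacement, the contribution to $\pi r_j$ is
\[
\sqrt{\frac{v_j}{u_j}}\int_T^\infty\frac{dt}{t\sqrt{1+t^2u_jv_j/4}}=\sqrt{\frac{v_j}{u_j}}\,\arsinh\frac2{T\sqrt{u_jv_j}}.
\]
This is within $O(1/T)$ of $e^{-h}(\ln(4N/T)-\sigma)$ in $L^1$. Add the two ranges and use the classical evaluation $\int_0^T\tanh t\,dt/t=\ln(4T/\pi)+\gE+O(e^{-T})$.
\end{proof}

\subsection{Finding the weights.}
Put $\Pi g=g-\int_0^1g$ and $\Pi^*g=\Pi g-\ln\int_0^1e^{\Pi g}$. For a complex parameter $\nu$, which will be $1/\Lambda$, let
\[
Y=\frac{\ln(1+\nu A_+)+\ln(1+\nu A_-)}{2\nu},
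\]
extended continuously to $\nu=0$. For $\tau\in[0,1]$, we choose $\sigma$ and $h$ by the equations
\begin{equation}\label{eq:fixed}
h=-\Pi\ln(1+\nu A_-),\qquad\sigma=\Pi^*\big(-\tau h+(1-\tau)(\sigma+Y)\big).
\end{equation}

\begin{lem}\label{lem:fixed}
There is an absolute constant $\alpha'>0$ such that, for $|\nu|<\alpha'/\lambda^2$ and $\tau\in[0,1]$, iterating \eqref{eq:fixed} from $(0,0)$ converges to a solution, which is real if $\nu$ is real. Moreover, there is a function $\Phi_T(\nu,\tau)=\sum_{k\ge0}\varphi_{k,T}(\tau)\nu^k$ with the following properties.
\begin{enumerate}
\item It is holomorphic and bounded by $C$ on this disc. Each $\varphi_{k,T}$ is a polynomial whose degree is bounded in terms of $k$ alone.
\item If $\nu=1/\Lambda>0$ and $\tau=\Lambda/(\Lambda+p-2)$, then $\row_\Lambda,\col_\Lambda=\Theta(\Lambda)$ pointwise, and
\begin{equation}\label{eq:value}
\norm{\row_\Lambda}_{p/2}\norm{\col_\Lambda}_\infty=\frac{\int\su\row_\Lambda\cdot\int\sv\col_\Lambda}{\norm\su_q\norm\sv_1}=\Big(\frac\Lambda\pi\Phi_T(\nu,\tau)\Big)^2.
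\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=\Pi(\sigma+\frac12(A_++A_-))$. It vanishes when $h=0$, so Lemma~\ref{lem:holo} and the Schwarz lemma give $\norm G_\cW\le C\lambda\norm h_\cW$. Also $\Pi(\sigma+Y)=G+O(|\nu|\lambda^2)$.

Give $\cW^2$ the norm $\max(\norm\sigma_\cW/\alpha,\ \lambda\norm h_\cW/\alpha_1)$, where $\alpha_1<\alpha$. On its unit ball, the two right sides of \eqref{eq:fixed} have $\cW$-norms at most $C\alpha'/\lambda$ and $C(\alpha_1+\alpha')$. Choose $\alpha_1$, and then $\alpha'$, so small that the unit ball is mapped into the ball of radius $1/4$. As in~\cite{eh}, holomorphy forces contraction: by Cauchy's estimate, the derivative has norm at most $1/3$ on the smaller ball. So the iterates converge uniformly. The limit is holomorphic in $\nu$, real for real $\nu$, and zero at $\nu=0$.

Let $\sigma_k,h_k$ be its Taylor coefficients. The first equation expresses $h_k$ through coefficients of lower order. Since $G(\sigma,0)=0$, the second expresses $\sigma_k$ through those and $h_k$. By induction, both are polynomials in $\tau$ of degree bounded in terms of $k$.

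Put $Z=\Pi(\sigma+Y+h)$ and $w=1-\tau+2\nu\tau$, and define
\begin{equation}\label{eq:Phi}
\ln\Phi_T=\nu\int_0^1Y+\frac{\nu\tau}w\ln\int_0^1e^{wZ}.
\end{equation}
Here $\norm Z_\cW\le C(\alpha_1+\alpha')$ is small, and $Z=0$ at $\nu=0$. The part of $w^{-1}\ln\int e^{wZ}$ that has degree $k$ in $Z$ carries the factor $w^{k-1}$, so there is no singularity at $w=0$. This proves (1).

For (2), note that $|\nu A_\pm|\le\frac12$ and $\pi^2\row_\Lambda\col_\Lambda=\Lambda^2e^{2\nu Y}$. The first equation in \eqref{eq:fixed} says that $\col_\Lambda$ is constant. The second gives $\tau\Pi(\sigma+h)=(1-\tau)\Pi Y$. If $p=\infty$, then $\tau=0$, so $\row_\Lambda$ is constant. If $p<\infty$, then $1-\tau=(p-2)\nu\tau$, so $\su$ is proportional to $\row_\Lambda^{p/2-1}$. These are the equality cases of H\"older's inequality, which proves the first equality in \eqref{eq:value}. The common value is $(\Lambda\norm{e^{\nu Y}}_p/\pi)^2$. Finally $\Pi Y=\tau Z$, and $w=p\nu\tau$ for finite $p$, so $\norm{e^{\nu Y}}_p=\Phi_T$.
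\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for the counting matrix.}
\begin{lem}\label{lem:count}
If $\lambda^2/\alpha'<\Lambda_n\le T\le n^{1/3}$ and $\tau=\Lambda_n/(\Lambda_n+p-2)$, then
\[
\gb_p(\Mc)=\frac{\Lambda_n}\pi\Phi_T(1/\Lambda_n,\tau)+O(\Lambda_n^{3/2}T^{-1/2}).
\]
\end{lem}
\begin{proof}
Take $\sigma,h$ from Lemma~\ref{lem:fixed} with $\nu=1/\Lambda_n$. For $N=n$, Lemma~\ref{lem:disc} and \eqref{eq:trace} show that $\norm X_*$ is within $O(\Lambda_n/T)$ of both $\int\su\row_{\Lambda_n}$ and $\int\sv\col_{\Lambda_n}$. The lower bound follows from \eqref{eq:dual} and \eqref{eq:value}.

For the upper bound, use Lemmas~\ref{lem:disc} and~\ref{lem:avg} with $k=\lceil n\sqrt{\Lambda_n/T}\rceil$, $N=n+k-1$, and $\epsilon=O(\Lambda_n/T)$. Each of $N/n-1$, $\Lambda_N-\Lambda_n$, and $N\epsilon/k$ is $O(\sqrt{\Lambda_n/T})$. Now apply \eqref{eq:value}.
\end{proof}

The left side does not depend on $T$. This lets us remove the cutoff from the coefficients.

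\begin{lem}\label{lem:limit}
For every $k$ there are a polynomial $\varphi_k$ and a constant $a_k>0$ such that $\varphi_{k,T}=\varphi_k+O_k(T^{-a_k})$ uniformly on $[0,1]$.
\end{lem}
\begin{proof}
Let $T$ be large, $T\le T'\le2T$, $\tau\in[0,1]$, and $\nu_*=T^{-1/(2k+4)}$. For $1\le i\le k+1$, choose an integer $n_i$ such that $\nu_i:=1/\Lambda_{n_i}=(i+o(1))\nu_*$, and choose $p_i\in[2,\infty]$ that gives this value of $\tau$. Lemma~\ref{lem:count} applies to $(n_i,p_i)$ with both cutoffs, so
\[
\Phi_T(\nu_i,\tau)-\Phi_{T'}(\nu_i,\tau)=O_k(\nu_*^{-1/2}T^{-1/2})=O_k(\nu_*^{k+1}).
\]
By Cauchy's estimate, replacing both functions by their Taylor polynomials of degree $k$ changes this difference by $O_k((\nu_*\lambda^2)^{k+1})$. Lagrange interpolation at the points $\nu_i$ now gives $\varphi_{k,T}(\tau)-\varphi_{k,T'}(\tau)=O_k(\nu_*\lambda^{2k+2})$. Sum this over dyadic values of $T$. The limit is a polynomial because the degrees are bounded.
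\end{proof}

Define $P_k=\varphi_{k+1}$. Lemma~\ref{lem:coeff} in the appendix shows that $\varphi_0=1$ and $\varphi_1=0$, and it evaluates $P_1$ and $P_2$.

Call a quantity \emph{negligible} if it is $O_K(\ln^{-K}n)$ for every $K$. From now on, let
\begin{equation}\label{eq:param}
\ell=\ln\ln n,\qquad T=e^{\ell^4},\qquad m=\lceil e^{\ell^3}\rceil.
\end{equation}
Every negative power of $T$ or $m$ is negligible, and $\lambda=\ell^4$. Let $\Lambda=\Lambda_n+O(1)$. Truncating $\Phi_T$ at degree $K+2$ leaves an error $O((\lambda^2/\Lambda)^{K+3})=O(\Lambda^{-K-2})$. So Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:series}
\Lambda\Phi_T(1/\Lambda,\tau)=\Lambda+\sum_{k=1}^KP_k(\tau)\Lambda^{-k}+O(\Lambda^{-K-1}).
\end{equation}
With Lemma~\ref{lem:count}, this proves \eqref{eq:main} for $f\equiv1$.

\subsection{Proof of Theorem~\ref{thm:main} for regular weight functions.}
By scaling, assume that $d=d_f$ satisfies $d(1)=1$. Take $\sigma,h$ from Lemma~\ref{lem:fixed}, with $\Lambda=\Lambda_n+\kappa_f$ and $\tau$ as in the theorem. Define the linear functional
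\[
J(b)=\oint\frac{\operatorname{Re}b(\omega)-b(1)}{|1-\omega|},\qquad\text{so that}\qquad J(|d|)=\frac{\kappa_f}\pi.
\]
To analyze a filter we need the inner products of nearby rows. Vectors and weights with an index outside $\{1,\dots,N\}$ are taken to be zero.

\begin{lem}\label{lem:gram}
Let $n\le N\le2n$, and consider the factorization in Lemma~\ref{lem:disc}. For integers $|a|,|a'|\le2m$, the step functions $j\mapsto\ip{L_{j+a}}{L_{j+a'}}$ and $j\mapsto\ip{R_{j+a}}{R_{j+a'}}$ are within $O(\ln n/T)$ in $L^1$ of
\[
\row_{\Lambda_N}+e^{-h}J(\omega^{a-a'})\qquad\text{and}\qquad\col_{\Lambda_N}+e^hJ(\omega^{a-a'}),
\]
respectively.
\end{lem}
\begin{proof}
We treat rows; transposing and reversing the indices gives columns. The differences $L_i-L_{i-1}$ are the rows of $\Mc^{-1}L=D_v^{1/2}V\Sigma^{-1/2}$. Their Gram matrix is $D_v^{1/2}H^{1/2}D_v^{1/2}$, where $H=(X^\top X)^{-1}$ is tridiagonal with norm $O(N^2)$. For $1<i<N$,
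\[
H[i,i]=\frac{u_i^{-1}+u_{i-1}^{-1}}{v_i},\qquad H[i,i+1]=-\frac1{u_i\sqrt{v_iv_{i+1}}}.
\]

Let $w=\lfloor N^{1/4}\rfloor$. Call $j$ \emph{good} if the window $[j-2w,j+2w]$ lies in $(1,N)$, and $\ln u_i$ and $\ln v_i$ have variation at most $w^{-2}$ on it. All but $O(w^3)$ indices are good. For a good $j$, let $H_0$ be the convolution operator on $\ell_2(\mathbb Z)$ with symbol $|1-\omega|^2/(u_jv_j)$. The compressions of $H$ and $H_0$ to the window differ in norm by $O(N^2/w^2)$. Their square roots therefore differ by $O(N/w)$, since $\norm{B^{1/2}-B_0^{1/2}}\le\norm{B-B_0}^{1/2}$ for positive semidefinite $B,B_0$.

By Jackson's theorem applied to $|x|$, the square root on $[0,CN^2]$ is within $O(N/w)$ of a polynomial of degree $w$. Entries of such a polynomial in $H$ or $H_0$, with both indices within $w$ of $j$, are unaffected by the compression. So for these indices $i,i'$ we have $H^{1/2}[i,i']=H_0^{1/2}[i,i']+O(N/w)$, and
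\[
\ip{L_i-L_{i-1}}{L_{i'}-L_{i'-1}}=\sqrt{v_j/u_j}\oint|1-\omega|\,\omega^{i-i'}+O(1/w).
\]
Summing over $i$ and $i'$ gives
\[
\norm{L_{j+a}-L_{j+a'}}^2=\sqrt{\frac{v_j}{u_j}}\oint\frac{|1-\omega^{a-a'}|^2}{|1-\omega|}+O\Big(\frac{m^2}w\Big)=-2\sqrt{\frac{v_j}{u_j}}\,J(\omega^{a-a'})+O\Big(\frac{m^2}w\Big).
\]
Now use $2\ip{L_i}{L_{i'}}=r_i+r_{i'}-\norm{L_i-L_{i'}}^2$ and Lemma~\ref{lem:disc}. All $r_i$, and the total variation of $\row_{\Lambda_N}$, are $O(\ln n)$. So the shifts by $a,a'$, the indices that are not good, and the replacement of $\sqrt{v_j/u_j}$ by $e^{-h}$ cost $n^{-\Omega(1)}=O(1/T)$ in $L^1$.
\end{proof}

\noindent\textbf{The filters.}
Let $d$ be $\vartheta$-H\"older with $0<\vartheta<1$. Let $b_0,b_1,b_2,b_3$ be the Fej\'er means of degree $m$ of
\[
d,\qquad|d|^{1/2},\qquad d/|d|^{1/2},\qquad\bar d/\max(|d|,m^{-\vartheta/2}),
\]
where the third function is $0$ at the zeros of $d$. Their Fourier coefficients are real and $O(1)$, the polynomial $b_0$ has no negative powers, and $\norm{b_3}_\infty\le1$. The middle two functions are $\vartheta/2$-H\"older, and the last is $\vartheta$-H\"older with constant $O(m^{\vartheta/2})$. So each mean is uniformly within $O(m^{-\vartheta/2})$ of its function. In particular, $b_0$ and $b_1b_2$ are within $O(m^{-\vartheta/2})$ of $d$. Each $b\in\{|b_1|^2,|b_2|^2,b_3b_0\}$ is within $O(m^{-\vartheta/2})$ of $|d|$, and it satisfies
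\begin{equation}\label{eq:filter}
b(1)=1+O(m^{-\vartheta/2}),\qquad J(b)=\kappa_f/\pi+O(m^{-\vartheta/2}\ln m).
\end{equation}
For the second estimate, use the uniform bound where $|1-\omega|\ge m^{-2}$. On the remaining arc, use Bernstein's inequality for $b$ and H\"older continuity for $|d|$.

\begin{algorithm}[t]
\caption{{\scshape Weighted-Factor}}\label{alg}
\begin{algorithmic}[1]
\Require A regular $f$ scaled so that $d_f(1)=1$, a sufficiently large $n$, and $p\in[2,\infty]$.
\State Set $\ell,T,m$ by \eqref{eq:param}, $k=\lceil ne^{-\ell^2}\rceil$, and $N=n+k-1+2m$.
\State Solve \eqref{eq:fixed} by iteration, with $1/\nu=\Lambda=\Lambda_n+\kappa_f$ and $\tau=\Lambda/(\Lambda+p-2)$.
\State Compute the $(u,v)$-factorization of the $N\times N$ counting matrix, with weights \eqref{eq:weights}.
\State For $m<j\le N-m$, form $L'_j=\sum_a\hat b_1(a)L_{j-a}$ and $R'_j=\sum_a\hat b_2(a)R_{j+a}$.
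\State Take the direct sum with the factorization of $M[d_f-b_1b_2]$ from Fact~\ref{fact:fourier}.
\State Average over $k$ shifts as in Lemma~\ref{lem:avg}, apply Gram--Schmidt, and return the factors.
\end{algorithmic}
\end{algorithm}

\smallskip\noindent\textbf{The upper bound.}
In Algorithm~\ref{alg} we have $\ip{L'_i}{R'_j}=M[b_1b_2][i,j]$. So step 5 factors the block of $M[d]$ with indices in $(m,N-m]$. By Lemma~\ref{lem:gram}, on this block the function $j\mapsto\norm{L'_j}^2$ is within $O(m^2\ln n/T)$ in $L^1$ of
\[
b_1(1)^2\,\row_{\Lambda_N}+e^{-h}J(|b_1|^2).
\]
Step 5 adds $O(m^{-\vartheta/2}\ln n)$ to each squared norm. By \eqref{eq:filter}, the squared row norms are then within $\epsilon=O(m^{-\vartheta/3})$ of $\row_{\Lambda_N+\kappa_f}$ in $L^1$. In the same way, the squared column norms are within $\epsilon$ of $\col_{\Lambda_N+\kappa_f}$. The quantities $N\epsilon/k$, $N/n-1$, and $\Lambda_N-\Lambda_n$ are negligible. By Lemma~\ref{lem:avg} and \eqref{eq:value}, the output has cost at most $\frac\Lambda\pi\Phi_T(1/\Lambda,\tau)$ plus a negligible term.

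\smallskip\noindent\textbf{The lower bound.}
Take $N=n$, and let $X=U\Sigma V^\top$ and $L$ come from the $(u,v)$-factorization of $\Mc$. Let $B_0,B_3$ be the $n\times n$ matrices with entries $\hat b_0(i-j)$ and $\hat b_3(i-j)$. Then $M[b_0]=B_0\Mc$, and $B_3$ has operator norm at most $1$. Put $X_0=D_u^{1/2}M[b_0]D_v^{1/2}$. Since $\Mc D_v^{1/2}VU^\top=LL^\top D_u^{1/2}$,
\[
\norm{X_0}_*\ge\tr(B_3X_0VU^\top)=\sum_{j,a,a'}\hat b_3(a)\hat b_0(a')\sqrt{u_{j-a}u_j}\,\ip{L_{j-a-a'}}{L_j}.
\]
We have $\sum_j|\sqrt{u_{j-a}u_j}-u_j|=O(m/n)$. By Lemma~\ref{lem:gram} and \eqref{eq:filter}, the right side is therefore $\int\su\row_\Lambda$ up to a negligible error.

The difference $\int\su\row_\Lambda-\int\sv\col_\Lambda=\frac1\pi\int e^\sigma(A_+-A_-)$ is unchanged if the subscript $\Lambda$ is replaced by $\Lambda_n$. It is therefore negligible, by Lemma~\ref{lem:disc} and \eqref{eq:trace}. By Fact~\ref{fact:fourier} and \eqref{eq:dual0}, replacing $M[b_0]$ with $M_f$ changes $\norm{X_0}_*$ negligibly. Now \eqref{eq:dual} and \eqref{eq:value} show that $\gb_p(M_f)$ is at least $\frac\Lambda\pi\Phi_T(1/\Lambda,\tau)$ minus a negligible term. Together with \eqref{eq:series}, this proves Theorem~\ref{thm:main}.\qed

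\section{A factorization for streams of unknown length}\label{sec:unknown}
We now prove the upper bound in Theorem~\ref{thm:unknown}. We use a single infinite sequence of weights, chosen so that both recursions in Lemma~\ref{lem:cf} iterate the same maps.

\subsection{The weights.}
For $0<\delta\le1$ and $t>0$, let $w=w(\delta,t)>0$ solve $w-1/w=t\delta-1/t$. It increases with $\delta$, satisfies $w(1,t)=t$, and is the positive fixed point of the nondecreasing map
\[
\psi_\delta(\xi)=t\delta+\frac{(1-\delta)\xi}{1+t\delta\xi}.
\]
The substitution $t\delta-1/t=2\sqrt\delta\tan\theta$ gives
\[
\mathcal K(\delta):=\frac2\pi\int_0^\infty\frac1{w+1/w}\frac{dt}t=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos^2\theta+\delta\sin^2\theta}}.
\]
This complete elliptic integral is a decreasing bijection from $(0,1]$ to $[1,\infty)$, with the classical asymptotics $\mathcal K(\delta)=\frac1\pi\ln(16/\delta)+o(1)$ as $\delta\to0$. Put $E_0=0$, $\delta_0=1$, $E_1=2$, and for $j\ge1$,
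\[
\delta_j=\mathcal K^{-1}(E_j),\qquad E_{j+1}=\frac{E_j}{1-\delta_j},\qquad u_j=\frac1{E_j}-\frac1{E_{j+1}}=\frac{\delta_j}{E_j},\qquad v_j=E_j-E_{j-1}.
\]
The sequence $E_j$ increases. It is unbounded, since otherwise $\delta_j$ would be bounded below and $E_j$ would grow geometrically. So $\delta_j=(16+o(1))e^{-\pi E_j}$ decreases to $0$. By the mean value theorem, the increments of $e^{\pi E_j}/(\pi E_j)$ tend to $16$. Hence
\begin{equation}\label{eq:E}
E_j=\mathcal E_\infty(j)+o(1),\qquad\delta_j=\frac{1+o(1)}{j\ln j}.
\end{equation}
Over $j\le n$, the numbers $E_n-E_j$ have mean $1/\pi+o(1)$ and bounded second moment. So, for fixed $p\in[2,\infty]$ and $\epsilon\in[0,1]$,
\begin{equation}\label{eq:means}
\Big(\frac1n\sum_{j\le n}(E_j-\epsilon)^p\Big)^{1/p}=\mathcal E_p(n)-\epsilon+o(1).
\end{equation}

\begin{lem}\label{lem:mono}
For every $n$, the $(u,v)$-factorization of the $n\times n$ counting matrix has $c_j\le1$ and $r_j\ge E_j^2$ for all $j\le n$.
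\end{lem}
\begin{proof}
In Lemma~\ref{lem:cf}, put $\xi_j=y_j/E_j$ and $\eta_j=E_jz_j$. The recursions become
\[
\xi_1=t,\quad\xi_{j+1}=\psi_{\delta_j}(\xi_j),\qquad\eta_{n+1}=0,\quad\eta_j=\psi_{\delta_j}(\eta_{j+1}),
\]
and
\begin{equation}\label{eq:rc}
r_j=\frac{2E_j}\pi\int_0^\infty\frac1{1/\xi_j+\eta_j}\frac{dt}t,\qquad c_j=\frac2{\pi E_j}\int_0^\infty\frac1{\xi_j+1/\eta_j}\frac{dt}t.
\end{equation}
The fixed points $w_j=w(\delta_j,t)$ decrease with $j$, and $w_0=t$. Forward induction gives $\xi_j\ge w_j$, and backward induction gives $\eta_j\le w_j$. Since $\mathcal K(\delta_j)=E_j$, both claims follow.
\end{proof}

\subsection{The infinite factors.}
The infinite matrix $X=D_u^{1/2}\Mc D_v^{1/2}$ is bounded on $\ell_2$. This follows from Schur's test and the telescoping bounds
\[
\sum_{j\le i}v_jE_j^{-1/2}\le2E_i^{1/2},\qquad\sum_{i\ge j}u_iE_i^{1/2}\le2E_j^{-1/2}.
\]
Let $X=U|X|$ be its polar decomposition, and define
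\[
L=D_u^{-1/2}U|X|^{1/2},\qquad R=|X|^{1/2}D_v^{-1/2}.
\]
This is an infinite factorization. The finite sections $X_n$ and their transposes are uniformly bounded and converge strongly to $X$ and $X^\top$. Hence $(X_nX_n^\top)^{1/2}$ and $(X_n^\top X_n)^{1/2}$ converge strongly as well. By \eqref{eq:trace}, the squared norms $r_j,c_j$ of the infinite factors are the limits of those in Lemma~\ref{lem:mono}. In particular, $c_j\le1$. As $n\to\infty$, each $\eta_j$ increases to a limit, which we again call $\eta_j$. The recursion and \eqref{eq:rc} remain valid in the limit.

\begin{lem}\label{lem:rows}
The infinite factorization satisfies $\norm{L_j}\le E_j+o(1)$.
\end{lem}
\begin{proof}
Fix $t$ and put $a=t/(1+t^2)$. Since $\eta_{j+1}\le t$, the recursion gives
\[
\eta_j-a\ge\big(1-(1+t^2)\delta_j\big)(\eta_{j+1}-a).
\]
As $\delta_j\to0$ and $\sum_j\delta_j=\infty$, iterating shows that $\eta_j\ge a$ for large $j$. Thus $\ln(w_j/\eta_j)$ is bounded in $j$.

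Next, $(w+1/w)^2=4+(t\delta-1/t)^2\ge2+t^2\delta^2$, so $w+1/w\ge(1+t\delta)/2$. Since $\partial_\delta\ln w=t/(w+1/w)$,
\[
\Delta_i:=\ln\frac{w_{i-1}}{w_i}\le\frac{2t(\delta_{i-1}-\delta_i)}{1+t\delta_i}.
\]
We have $\ln(\xi_1/w_1)=\Delta_1$, and \eqref{eq:contract} gives
\[
\ln\frac{\xi_{j+1}}{w_{j+1}}\le\frac{\ln(\xi_j/w_j)}{(1+t\delta_j)^2}+\Delta_{j+1},\qquad\ln\frac{w_j}{\eta_j}\le\frac{\Delta_{j+1}+\ln(w_{j+1}/\eta_{j+1})}{(1+t\delta_j)^2}.
\]
Iterate both inequalities. In the second, the remainder tends to $0$ by the previous paragraph. Let $S_{ij}$ be the sum of $\delta_k$ over all $k$ between $i$ and $j$ inclusive. Since $\delta_k$ decreases, we obtain
\begin{equation}\label{eq:ratio}
\ln\frac{\xi_j}{\eta_j}\le\sum_{i\ge1}\Delta_i\prod_{k=\min(i,j)}^{\max(i,j)-1}(1+t\delta_k)^{-2}\le2t(1+t\delta_j)\sum_{i\ge1}\frac{\delta_{i-1}-\delta_i}{(1+tS_{ij})^2}.
\end{equation}
The right side is at most $2B_j$, where $B_j=\sum_{i\ge1}(\delta_{i-1}-\delta_i)/S_{ij}$. From $\eta_j\le w_j\le\xi_j$ we get $1/\xi_j+\eta_j\ge(\eta_j/\xi_j)(w_j+1/w_j)$. So \eqref{eq:rc} and \eqref{eq:ratio} give
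\[
\frac{r_j}{E_j}-E_j\le\frac2\pi e^{2B_j}\int_0^\infty\frac{\ln(\xi_j/\eta_j)}{w_j+1/w_j}\frac{dt}t\le\frac8\pi e^{2B_j}B_j.
\]

It remains to show that $B_j\to0$. We split the sum into three parts and use \eqref{eq:E}. For $|i-j|\le\sqrt j$, the numerators sum to $o(\delta_j)$ and $S_{ij}\ge\delta_j$. For the other $i\ge j^{3/4}$, they sum to $O(j^{1/4}\delta_j)$ and $S_{ij}=\Omega(\sqrt j\,\delta_j)$. For $i<j^{3/4}$, we have $S_{ij}\ge\ln(4/3)-o(1)$, and $S_{ij}\to\infty$ for each fixed $i$. This last part tends to $0$ by dominated convergence.
\end{proof}

Lemma~\ref{lem:rows}, the bound $c_j\le1$, and \eqref{eq:means} give $\cost_{p,n}(L,R)\le\mathcal E_p(n)+o(1)$. Gram--Schmidt makes both factors lower-triangular. This proves the first half of Theorem~\ref{thm:unknown}.

\section{Bounds for Special Matrices}\label{sec:special}
\textbf{Momentum.} For $f(k)=1-\beta^{k+1}$ we have $d_f=(1-\beta)/(1-\beta\omega)$. With $a=4\beta/(1-\beta)^2$, the substitution $x=\cot(\theta/2)$ gives
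\[
\kappa_f=\int_0^\infty\Big(\frac1{\sqrt{1+a+x^2}}-\frac1{\sqrt{1+x^2}}\Big)dx=-\frac12\ln(1+a)=\ln\frac{1-\beta}{1+\beta}.
\]
The polynomial in \eqref{eq:hu} is $(d_f(\omega)-\omega^n)/(1-\omega)+O(\beta^n)$, and it is evaluated at points where $\omega^n$ alternates between $1$ and $-1$. The functions $|d_f-1|/|1-\omega|$ and $(|d_f+1|-2)/|1-\omega|$ are Riemann integrable, and their sum is nonnegative. So the right side of \eqref{eq:hu} is at least its value for counting, minus $o(1)$. For large $n$ it therefore exceeds $\gb_p(M_f)$ by at least $0.279+\frac1\pi\ln\frac{1+\beta}{1-\beta}$.

\textbf{Decaying weights and fixed windows.} Suppose that $f$ is regular and $d_f(1)=0$, as for polynomial decay, exponential decay, or a sliding window of fixed size. Run the proof of Theorem~\ref{thm:main} with $\sigma=h=0$. The main terms in \eqref{eq:filter} become $0$ and $J(|d_f|)$. Both bounds then give $\gb_p(M_f)=\oint|d_f|/|1-\omega|$ up to a negligible error. For $p=\infty$ the limit is classical~\cite{bennett}.

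\textbf{Striped matrices.} If $b$ divides $n$, the $b$-striped matrix of~\cite{fhu,hu} is, after a permutation, a direct sum of $b$ counting matrices of size $n/b$. It has the same $\gb_p$ as one block. For the upper bound take a direct sum of factorizations, and for the lower bound restrict to the block with the smallest sum of $\norm{L_i}^p$. So its expansion is that of counting, with $\Lambda=\Lambda_{n/b}$.

\section{Tightness of Theorem~\ref{thm:unknown}}
The weights of Section~\ref{sec:unknown} also certify the lower bound. Suppose that an infinite factorization, scaled so that $\sup_jc'_j=1$, satisfies $\cost_{p,n}\le\mathcal E_p(n)-2\epsilon$ for some $\epsilon\in(0,1]$ and all large $n$. Then
\[
\sum_{j\le n}r'_j\le\sum_{j\le n}(E_j-\epsilon)^2\qquad\text{for all large }n.
\]
For $p<\infty$ this follows from $\cost_{2,n}\le\cost_{p,n}$ and \eqref{eq:means}. For $p=\infty$ it follows from $\norm{L'_j}\le E_j-\frac32\epsilon$ for large $j$. The weights $u_j=\delta_j/E_j$ decrease, so summation by parts gives
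\[
\sum_{j\le n}u_jr'_j\le\sum_{j\le n}u_j(E_j-\epsilon)^2+O(1)\le\sum_{j\le n}\delta_j(E_j-\epsilon)+O(1),
\]
where the constants may depend on the factorization. Moreover, $v_{j+1}=\delta_jE_j+\delta_j^2E_{j+1}$ and $\sum_j\delta_j^2E_{j+1}<\infty$, so $\sum_{j\le n}v_j\le\sum_{j\le n}\delta_jE_j+O(1)$. Lemma~\ref{lem:mono}, \eqref{eq:trace}, and \eqref{eq:dual0} now give
\[
2\sum_{j\le n}\delta_jE_j\le2\norm{X_n}_*\le\sum_{j\le n}u_jr'_j+\sum_{j\le n}v_j\le2\sum_{j\le n}\delta_jE_j-\epsilon\sum_{j\le n}\delta_j+O(1).
\]
This contradicts $\sum_j\delta_j=\infty$ and completes the proof of Theorem~\ref{thm:unknown}.\qed

\section{Conclusion and Open Problems}
We determined the factorization norms of regular weighted sums to every order in $1/\ln n$, and the optimal cost of counting with unknown stream length up to $o(1)$.

We did not obtain a closed form for $\gamma_2(\Mc)$ at a given $n$, and we do not know whether the series in \eqref{eq:main} converges. It would be interesting to know whether all coefficients of the $P_k$ can be written in terms of zeta values. Two other questions are whether Theorem~\ref{thm:unknown} extends to all regular weight functions, and whether our bounds can be attained in polylogarithmic space.

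\begin{thebibliography}{99}
\bibitem{aajkw} J.~D. Andersson, P.~Arkhipov, B.~Jacobsen, N.~Kalinin, and L.~Wurzinger. Continual counting on unbounded streams with user-level differential privacy. arXiv:2612.25604.
\bibitem{bennett} G.~Bennett. Schur multipliers. \emph{Duke Math. J.} 44, 1977.
\bibitem{bolot} J.~Bolot, N.~Fawaz, S.~Muthukrishnan, A.~Nikolov, and N.~Taft. Private decayed predicate sums on streams. \emph{ICDT}, 2013.
\bibitem{chan} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.} 14, 2011.
\bibitem{denisov} S.~Denisov, H.~B. McMahan, K.~Rush, A.~Smith, and A.~Thakurta. Improved differential privacy for SGD via optimal private linear operators on adaptive streams. \emph{NeurIPS}, 2022.
\bibitem{dwork} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.
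\bibitem{eh} C.~J. Earle and R.~S. Hamilton. A fixed point theorem for holomorphic mappings. \emph{Proc. Sympos. Pure Math.} 16, 1970.
\bibitem{fhu} H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay. Constant matters: Fine-grained error bound on differentially private continual observation. \emph{ICML}, 2023.
\bibitem{hku} M.~Henzinger, N.~P. Kalinin, and J.~Upadhyay. Normalized square root: Sharper matrix factorization bounds for differentially private continual counting. arXiv:2509.14334.
\bibitem{hkuu} M.~Henzinger, N.~Kalinin, J.~Upadhyay, and S.~Upadhyay. Tight bound on differentially private continual counting. arXiv:2612.44794.
\bibitem{hu} M.~Henzinger and J.~Upadhyay. Improved differentially private continual observation using group algebra. \emph{SODA}, 2025. arXiv:2412.02840.
\bibitem{jf} B.~Jacobsen and K.~Fawaz. Private continual counting of unbounded streams. \emph{NeurIPS}, 2025. arXiv:2506.15018.
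\bibitem{kk} I.~S. Kac and M.~G. Krein. On the spectral functions of the string. \emph{Amer. Math. Soc. Transl. (2)} 103, 1974.
\bibitem{kl} N.~P. Kalinin and C.~H. Lampert. Banded square root matrix factorization for differentially private model training. \emph{NeurIPS}, 2024. arXiv:2405.13763.
\bibitem{lss} T.~Lee, A.~Shraibman, and R.~\v{S}palek. A direct product theorem for discrepancy. \emph{CCC}, 2008.
\bibitem{mathias} R.~Mathias. The Hadamard operator norm of a circulant and applications. \emph{SIAM J. Matrix Anal. Appl.} 14, 1993.
\bibitem{mnt} J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary discrepancy. \emph{Int. Math. Res. Not.}, 2020.
\bibitem{nt} A.~Nikolov and H.~Tang. General Gaussian noise mechanisms and their optimality for unbiased mean estimation. \emph{ITCS}, 2024.
\bibitem{stieltjes} T.~J. Stieltjes. Recherches sur les fractions continues. \emph{Ann. Fac. Sci. Toulouse} 8, 1894.
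\end{thebibliography}

\appendix
\section{An Auxiliary Lemma}
\begin{lem}\label{lem:coeff}
The polynomials in Lemma~\ref{lem:limit} begin with
\[
\varphi_0=1,\qquad\varphi_1=0,\qquad\varphi_2=\frac{\pi^2}8,\qquad\varphi_3=\frac{7\zeta(3)}4-\frac{\pi^2}8\tau.
\]
\end{lem}
\begin{proof}
Fix $T$ and let $\nu\to0$ through real values. Implied constants in the terms $O(\nu^k)$ may depend on $T$. By \eqref{eq:fixed} we have $\int_0^1e^\sigma=1$, so $s(x)=\int_0^xe^\sigma$ is a change of variable on $[0,1]$. It preserves the $\cW$-norm and removes $\sigma$ from \eqref{eq:riccati}. Write $\avg\cdot$ for integration with respect to $s$, and put
\[
\phi_t=\frac{F_+-F_-}2=\frac{\tilde\rho-\rho}{1+\rho\tilde\rho},\qquad D=\int_0^T\phi_t\frac{dt}t,\qquad S=\int_0^T\Big(\frac{1-\rho\tilde\rho}{1+\rho\tilde\rho}-\tanh t\Big)\frac{dt}t.
\]
Then $A_\pm=S-\sigma\pm D$. By \eqref{eq:riccati}, $(\rho\tilde\rho)'=-\frac12h'(\tilde\rho-\rho)(1+\rho\tilde\rho)$, and therefore $S'=h'D$.

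\emph{Step 1: linearization.} View $\phi_t$ and $h$ as functions of $s$. Solving the linearization of \eqref{eq:riccati} at $h=0$ shows that the expansion of $\phi_t$ in $h$ begins with $\phi_t^0+\cL_th$, where
\begin{gather*}
\phi_t^0(s)=\frac{\sinh(t(2s-1))}{\cosh t}=-\sum_{k\text{ odd}}\frac{8t\cos(k\pi s)}{k^2\pi^2+4t^2},\\
\cL_th(s)=\frac{\cosh(2t(1-s))\int_0^sh'(x)\sinh(2tx)\,dx-\cosh(2ts)\int_s^1h'(x)\sinh(2t(1-x))\,dx}{2\cosh^2t}.
\end{gather*}
Direct integration shows that $\cos(k\pi s)$ is an eigenfunction of $\cL_t$ with eigenvalue $\frac{k^2\pi^2\tanh t}{k^2\pi^2+4t^2}$, for every $k\ge0$. These functions span a dense subspace of $\cW$. Let
\[
g=\int_0^T\phi_t^0\frac{dt}t,\qquad\cL=\int_0^T\cL_t\frac{dt}t,\qquad a=\avg{g^2},\qquad b=\avg{g\,\cL g}.
\]
For odd $k$, the $k$-th cosine coefficient of $-g$ increases to $2/k$ as $T\to\infty$. Since $\frac{\tanh t}t=\sum_{j\text{ odd}}\frac8{j^2\pi^2+4t^2}$, the $k$-th eigenvalue of $\cL$ increases to $\sum_{j\text{ odd}}\frac{2k}{j(j+k)}$. Hence
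\begin{equation}\label{eq:ab}
a\to\frac{\pi^2}4,\qquad b\to\sum_{j,k\text{ odd}}\frac4{jk(j+k)}=4\int_0^1\frac{\artanh^2x}x\,dx=8\int_0^\infty\frac{x^2\,dx}{\sinh2x}=\frac{7\zeta(3)}2.
\end{equation}

\emph{Step 2: the fixed point.} At $\nu=0$ we have $\sigma=h=S=0$ and $D=g$. Put $W=\sigma+Y$. Expanding the logarithms gives
\[
W=S-\tfrac12\nu D^2+O(\nu^3),\qquad h=\nu\,\Pi(D+\sigma-W)+O(\nu^3).
\]
In particular, $h=\nu g+O(\nu^2)$. This holds in either variable, because $g$ is smooth and $s(x)=x+O(\nu)$ in $C^1$. Now $S'=h'D$ shows that $W$ is constant up to $O(\nu^2)$. By \eqref{eq:fixed} and the definition of $Z$, we get $\sigma=-\tau\nu g+O(\nu^2)$ and $Z=\nu g+O(\nu^2)$. So, as functions of $s$,
\begin{equation}\label{eq:h2}
D=g+\nu\cL g+O(\nu^2),\qquad h=\nu g+\nu^2(\cL g-\tau g)+\text{const}+O(\nu^3).
\end{equation}

\emph{Step 3: the mean of $S$.} Let $\Psi(s)$ solve $\Psi'=t\Psi\left(\begin{smallmatrix}0&e^{-h}\\e^h&0\end{smallmatrix}\right)$ with $\Psi(0)=\mathbb I$, and let $Q(t)$ be the top left entry of $\Psi(1)$. For $h=0$ it equals $\cosh t$. As in Lemma~\ref{lem:cf}, cutting at $s$ gives vectors proportional to $(1,y)$ and $(1,z)^\top$, with $y,z$ as in the proof of Lemma~\ref{lem:disc}. Duhamel's formula then shows that $\partial_t\ln Q=\frac12\avg{F_++F_-}$, and that the derivative of $\ln Q$ with respect to $h$ in a direction $\dot h$ is $t\avg{\phi_t\dot h}$. Therefore
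\[
\ln\frac{Q(t)}{\cosh t}=t\chi(t),\qquad\chi(t)=\int_0^1\avg{\phi_t[\theta h]\,h}\,d\theta,
\]
where $\phi_t[\theta h]$ is $\phi_t$ with $h$ replaced by $\theta h$. Since $\chi(t)=O(t)$ near $0$,
\[
\avg S=\int_0^T(t\chi)'\frac{dt}t=\int_0^T\chi\frac{dt}t+\chi(T)=\avg{(g+\phi_T^0)h}+\tfrac12\avg{h\,(\cL+\cL_T)h}+O(\nu^3).
\]
Insert \eqref{eq:h2}; the additive constant contributes nothing. We have $\norm{\phi_T^0}_2=O(T^{-1/2})$ and $\norm{\cL g}_2=O(\lambda)$, and $\norm{\cL_Tg}_2\to0$ by dominated convergence. Write $\simeq$ for equality up to $O(\nu^3)$ and up to coefficients that tend to $0$ as $T\to\infty$. Then
\[
\avg S\simeq\nu a+\nu^2(\tfrac32b-\tau a),\qquad\avg W\simeq\tfrac12\nu a+\nu^2(\tfrac12b-\tau a).
\]

\emph{Step 4: the value.} Since $W$ is constant up to $O(\nu^2)$, we have $\int W\,dx=\avg W+O(\nu^3)$. From $\int e^\sigma dx=1$ we get $-\int\sigma\,dx=\frac12\tau^2\nu^2a+O(\nu^3)$. So \eqref{eq:Phi} gives
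\[
\frac{\ln\Phi_T}\nu\simeq\avg W+\tfrac12\tau^2\nu^2a+\tfrac12\tau(1-\tau)\nu^2a\simeq\tfrac12a\nu+\tfrac12(b-\tau a)\nu^2.
\]
Exponentiating and using \eqref{eq:ab} completes the proof.
\end{proof}

\end{document}
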